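\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\ulim}{\varlimsup}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\esc}{esc}

\title{Self-avoiding polygons on amenable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A classical theorem of Hammersley says that on $\ZZ^d$, self-avoiding polygons and self-avoiding walks have the same exponential growth rate. We prove this for every one-ended amenable quasi-transitive graph, and hence for every Cayley graph of an infinite amenable group that is not virtually cyclic. Neither one-endedness nor amenability can be dropped. Earlier results required subexponential growth together with a special height function. Our approach is to find a collection of good walks which carries all of the entropy and has a specification property, in the spirit of Climenhaga and Thompson. We then assemble good walks into a sparse random network with more edges than vertices, whose cycles supply the polygons. As an application, on a transitive graph in this class every two-point function has the same radius of convergence as the susceptibility.
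\end{abstract}

\maketitle

\section{Introduction}

A \emph{self-avoiding polygon} in a graph is a simple cycle. On an infinite quasi-transitive graph $G$, the number of $n$-step self-avoiding walks from a vertex grows at an exponential rate $\mu(G)$, the \emph{connective constant}. The number of polygons of length $n$ through a vertex has an upper exponential growth rate $\pi(G)\leq\mu(G)$. We consider the problem of deciding on which graphs the two rates agree.

Hammersley \cite{Ha61} proved that they agree on $\ZZ^d$ for $d\geq2$, and Kesten \cite{Ke63} gave a quantitative proof. Grimmett \cite{Gr} recently took up the problem of extending this to other periodic graphs, or `crystals'. He proved equality for quasi-transitive graphs of subexponential growth that carry a \emph{square graph height function}, a structure involving an action of $\ZZ^2$ by automorphisms. To our knowledge, this is the strongest earlier result. We remove both of its restrictions.

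\begin{thma}\label{thm:A}
Let $G$ be an infinite, connected, locally finite, quasi-transitive graph. If $G$ is amenable and has one end, then $\pi(G)=\mu(G)$.
\end{thma}

Theorem~\ref{thm:A} combines the results of \S\ref{sec:super} and \S\ref{sec:poly}. An amenable quasi-transitive graph has one or two ends, and two-ended graphs must be excluded: the ladder $\ZZ\times\{0,1\}$ has $\pi=1<\mu$. Amenability cannot be dropped either, since $\pi<\mu$ for regular tilings of the hyperbolic plane \cite{MW,Pa}. Strict inequality is expected on every non-amenable transitive graph (see \cite{Gr}). We do not address that conjecture, but Theorem~\ref{thm:A} proves its converse for one-ended graphs.

Theorem~\ref{thm:A} also determines the growth of walks with both endpoints prescribed. For $\ZZ^d$, the following result is again due to Hammersley; see \cite[\S3.2]{MS}.

\begin{thma}\label{thm:B}
Let $G$ be as in Theorem~\ref{thm:A}, and suppose that $G$ is $2$-connected, which is automatic if $G$ is transitive. Let $c_n(x,y)$ be the number of $n$-step self-avoiding walks from $x$ to $y$. Then for all distinct vertices $x,y$,
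\[
\ulim_{n\to\infty}c_n(x,y)^{1/n}=\mu(G).
\]
Equivalently, the two-point function $\sum_n c_n(x,y)z^n$ has radius of convergence $1/\mu(G)$.
\end{thma}

In particular, the probability that a uniform $n$-step self-avoiding walk ends next to its starting point does not decay exponentially. This is in contrast with the graphs studied by Hutchcroft \cite{Hu}, on which the walk is ballistic outside an event of exponentially small probability.

\begin{example}
An infinite finitely generated amenable group is one-ended unless it is virtually cyclic, so with this exception both theorems apply to all of its Cayley graphs. The first Grigorchuk group has subexponential growth, but it is a torsion group and its standard Cayley graph has no height function \cite{GL17}. The lamplighter groups $(\ZZ/2\ZZ)\wr\ZZ^d$ and the Baumslag--Solitar groups $BS(1,k)$ with $k\geq2$ have height functions, but they grow exponentially. All of these groups are covered here and lie outside the scope of \cite{Gr}.
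\end{example}

We now describe the method. Its starting point is an idea of Climenhaga and Thompson \cite{CT12,CT} from symbolic dynamics. When the words of a language cannot all be glued together, one finds a collection of `good' words that can, and shows that what remains is negligible. In \cite{CT} this leads to a unique equilibrium state, and to the conclusion that periodic orbits carry the full pressure. We treat self-avoiding walks as words and polygons as closed orbits. A walk may trap its own endpoints, so we call it good if both of its ends can be reached from far away along disjoint paths. We show that, apart from a short prefix and suffix, every long walk is a concatenation of long good words.

Gluing alone does not produce polygons, because a concatenation of good words has no reason to return to its starting point. The classical argument chooses two walks with the same displacement and translates one off the other. The choice is too expensive when balls grow exponentially, and the translation is unavailable without commuting automorphisms. We close the walks indirectly. We scatter sparse random `hubs' over a F\o lner set, and link them by good words so that there are many more links than hubs and few links interfere with each other. If $\pi<\mu$, then this network has very few cycles. Removing them leaves a forest with more edges than vertices, which is absurd. This yields our general criterion, Theorem~\ref{thm:C}.

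The last step combines the deletion method of Erd\H{o}s \cite{Er} with the principle that invariant forests in amenable graphs have average degree at most two; see \cite{BLPS}. Its conclusion is an analogue of Kesten's theorem that return probabilities on amenable groups decay subexponentially \cite{Ke59}, which Stadlbauer \cite{St} extended to group extensions of Markov shifts. The network needs room, and we use it when the growth is superpolynomial. For polynomial growth we combine the structure theory of such graphs with versions of the Hammersley--Welsh decomposition \cite{HW,GL18} and of the two-strand construction in \cite{Ha61,Ke63,Gr}.

In \S\ref{sec:defs}, we give the definitions and state Theorem~\ref{thm:C}. In \S\ref{sec:super}, we apply it to graphs of superpolynomial growth, and in \S\ref{sec:poly} we treat polynomial growth. We prove Theorem~\ref{thm:C} in \S\ref{sec:proofC}. The propositions of \S\S\ref{sec:super}--\ref{sec:poly} and Theorem~\ref{thm:B} are proved in \S\ref{sec:proofs}.

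\section{Definitions and statement of result}\label{sec:defs}

\subsection{Notation and general definitions}
Throughout, $G=(V,E)$ is an infinite, connected, locally finite simple graph which is \emph{quasi-transitive}, meaning that $\Gamma=\Aut(G)$ has finitely many orbits on $V$. We write $D$ for the maximum degree, $d$ for the graph distance, $B(x,r)$ for the closed ball, and $A^{+r}$ for the set of vertices within distance $r$ of $A\subset V$. Note that $|B(x,r)|\leq(D+1)^r$. The graph is \emph{amenable} if $\inf|A^{+1}\setminus A|/|A|=0$, the infimum being over finite non-empty sets. It has \emph{one end} if the removal of any finite set leaves exactly one infinite component.

A \emph{path} is a sequence of vertices in which consecutive terms are equal or adjacent. We use the same symbol for a path and its set of vertices. A \emph{word} is a finite self-avoiding walk, that is, a path $w=(w_0,\dots,w_n)$ with distinct vertices; its length is $|w|=n$. The \emph{language} $\LLL$ is the set of all words. We write $vw$ for the concatenation of two paths when $w$ starts where $v$ ends. For $\GGG\subset\LLL$, we write $\GGG_n$ for the set of words in $\GGG$ of length $n$.

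Let $c_n$ be the maximum over $x\in V$ of the number of words in $\LLL_n$ that start at $x$. A \emph{polygon} of length $n\geq3$ rooted at $x$ is a path $(w_0,\dots,w_n)$ with $w_0=w_n=x$ and $w_0,\dots,w_{n-1}$ distinct. Let $p_n$ be the maximum over $x$ of the number of these. Then
\[
\mu=\lim_{n\to\infty}c_n^{1/n}\in[1,D],\qquad \pi=\ulim_{n\to\infty}p_n^{1/n}.
\]
The first limit exists by submultiplicativity, and $\pi\leq\mu$ because $p_n\leq c_{n-1}$. The upper limit is needed, since $p_n$ may vanish along arithmetic progressions.

We use the lazy random walk with $P(x,y)=1/(2D)$ for adjacent $x,y$ and $P(x,x)=1-\deg(x)/(2D)$. The matrix $P$ is symmetric and stochastic. For a finite path $\alpha$, we put $P(\alpha)=\prod_iP(\alpha_i,\alpha_{i+1})$.

\subsection{Decompositions and gluing}
Given $\GGG\subset\LLL$, let $g_m$ be the maximum over $x\in V$ of the number of words in $\GGG_m$ that start at $x$.

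\begin{definition}
A collection $\GGG$ \emph{decomposes} $\LLL$ if for every $k$ there is a sequence $r_n=o(n)$ such that every word in $\LLL_n$ can be written as
\[
u\,w^1\cdots w^j\,v,\qquad |u|+|v|\leq r_n,\quad w^i\in\GGG,\quad |w^i|\geq k.
\]
\end{definition}

\begin{lemma}\label{lem:entropy}
If $\GGG$ decomposes $\LLL$, then $\ulim_{m\to\infty} g_m^{1/m}=\mu$.
\end{lemma}
\begin{proof}
Clearly $g_m\leq c_m$. Suppose that $\ulim g_m^{1/m}<\nu<\mu$, and choose $k\geq2$ so that $g_m\leq\nu^m/m^2$ for all $m\geq k$. Since $\sum_{m\geq2}m^{-2}<1$, induction on $n$ shows that at most $\nu^n$ concatenations $w^1\cdots w^j$ as above have total length $n$ and a given starting vertex. Hence
\[
c_n\leq(r_n+1)^2D^{r_n}\max(1,\nu^{-1})^{r_n}\nu^n,
\]
which gives the contradiction $\mu\leq\nu$.
\end{proof}

To glue words together, we attach a path to each of their endpoints.

\begin{definition}\label{def:block}
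A \emph{block} is a triple $b=(\alpha,w,\beta)$, where $w$ is a word of positive length and $\alpha,\beta$ are finite paths starting at the first and last vertex of $w$ respectively, such that
\[
\alpha\cap w=\{\alpha_0\},\qquad\beta\cap w=\{\beta_0\},\qquad\alpha\cap\beta=\emptyset.
\]
We call $w$ the \emph{core} and $\alpha,\beta$ the \emph{arms}. The last vertices of $\alpha$ and $\beta$ are the \emph{initial} and \emph{final ends} of $b$. If $x$ is an end, then the \emph{far part of $b$ from $x$} is the union of the core and the arm that does not end at $x$.

Two blocks are \emph{compatible} if they have no vertex in common, or if they have a common end $x$ and the far part of each from $x$ is disjoint from the other block. Otherwise they \emph{clash}.

A \emph{chain} is a family of pairwise compatible blocks $b_i=(\alpha^i,w^i,\beta^i)$, indexed by $\ZZ$ or by $\ZZ/N\ZZ$ with $N\geq3$, such that the final end $x_i$ of $b_i$ is the initial end of $b_{i+1}$ and the $x_i$ are distinct.
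\end{definition}

\begin{lemma}\label{lem:chain}
Given a chain, there is a bi-infinite self-avoiding walk (for index set $\ZZ$) or a polygon (for index set $\ZZ/N\ZZ$) that traverses the cores in order, and in which $w^i$ is joined to $w^{i+1}$ by a path of length between $1$ and $|\beta^i|+|\alpha^{i+1}|$.
\end{lemma}
\begin{proof}
By compatibility, the core of each block is disjoint from every other block. Thus the cores are disjoint, and $U_i=\beta^i\cup\alpha^{i+1}$ meets them only in the last vertex of $w^i$ and the first vertex of $w^{i+1}$. The set $U_i$ is connected, since both arms end at $x_i$. Join these two vertices by a shortest path in $U_i$.

It remains to check that the $U_i$ are disjoint. Two arms of the same block are disjoint. Two arms of different compatible blocks can meet only if they end at the same vertex. Since the $x_i$ are distinct, $U_i\cap U_j=\emptyset$ for $i\neq j$.
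\end{proof}

\subsection{Main result}

\begin{thma}\label{thm:C}
Let $G$ be amenable, and let $\GGG\subset\LLL$ be invariant under $\Gamma$ and under reversal of words. Suppose that the following conditions hold:
\begin{enumerate}[\rm(I)]
\item\label{cond:dec} $\GGG$ decomposes $\LLL$;
\item\label{cond:spread} there are integers $T(m)=o(m)$ such that $P^{T(m)}(x,y)\leq m^{-20}$ for all $x,y\in V$ and all large $m$;
\item\label{cond:spec} for all large $m$ and all $w\in\GGG_m$, if $\alpha$ and $\beta$ are independent $T(m)$-step random walks from $w_0$ and $w_m$, then $(\alpha,w,\beta)$ is a block with probability at least $1/m$.
\end{enumerate}
Then $\pi=\mu$.
\end{thma}

\begin{remark}
Condition~\eqref{cond:dec} plays the role of the decomposition into prefix, core and suffix in \cite{CT}, except that we allow many good factors. Conditions~\eqref{cond:spread} and~\eqref{cond:spec} replace the specification property. The gaps have length $o(m)$ rather than bounded length, and they are random.
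\end{remark}

\section{Graphs of superpolynomial growth}\label{sec:super}

\subsection{A dichotomy}
We say that $G$ has \emph{superpolynomial growth} if $|B(x,r)|/r^s\to\infty$ as $r\to\infty$ for every $s$. This does not depend on $x$. The other possibility is described by the following consequence of a theorem of Tessera and Tointon \cite{TT}, which refines work of Gromov and Trofimov. We derive it in \S\ref{pf:structure}.

\begin{proposition}\label{prop:structure}
If $G$ does not have superpolynomial growth, then there exist a quasi-transitive subgroup $\Lambda\leq\Gamma$, a finitely generated torsion-free nilpotent group $N$, a surjective homomorphism $\Lambda\to N$, written $\gamma\mapsto\bar\gamma$, and a map $\ph\colon V\to N$ such that
\[
\ph(\gamma x)=\bar\gamma\,\ph(x)\qquad(\gamma\in\Lambda,\ x\in V).
\]
The fibres of $\ph$ have uniformly bounded diameter, and $|B(x,r)|$ is bounded by a polynomial in $r$.
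\end{proposition}

\subsection{Good words}
For the rest of this section, $G$ has superpolynomial growth. We use Varopoulos's heat kernel estimate in its quasi-transitive form \cite{SC,Wo}: if $|B(x,r)|\geq cr^s$ for some $c>0$ and all $x\in V$ and $r\geq1$, then $\sup_{x,y}P^t(x,y)=O(t^{-s/2})$. Taking $s=100$, we obtain a constant $C$ such that
\begin{equation}\label{eqn:heat}
P^t(x,y)\leq Ct^{-50}\qquad(x,y\in V,\ t\geq1).
\end{equation}

Given $w\in\LLL_m$ with $m\geq1$, run independent infinite random walks from $w_0$ and $w_m$. Let $e(w)$ be the probability that neither visits $w$ at a positive time and that their ranges are disjoint. We take
\begin{equation}\label{eqn:goodsuper}
\GGG=\{w\in\LLL\mid |w|\geq1,\ e(w)\geq1/|w|\}.
\end{equation}
The following is proved in \S\ref{pf:decsuper}.

\begin{proposition}\label{prop:decsuper}
The collection \eqref{eqn:goodsuper} decomposes $\LLL$.
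\end{proposition}

\begin{theorem}\label{thm:super}
If $G$ is amenable and has superpolynomial growth, then $\pi=\mu$.
\end{theorem}
\begin{proof}
The collection \eqref{eqn:goodsuper} is invariant under $\Gamma$ and under reversal. Condition~\eqref{cond:dec} is Proposition~\ref{prop:decsuper}. Condition~\eqref{cond:spread} holds with $T(m)=\lceil\sqrt m\rceil$ by \eqref{eqn:heat}. On the event defining $e(w)$, the first $T(m)$ steps of the two walks form a block with $w$, which gives Condition~\eqref{cond:spec}. Now apply Theorem~\ref{thm:C}.
\end{proof}

\section{Graphs of polynomial growth}\label{sec:poly}

In this section, $G$ has one end and does not have superpolynomial growth. Let $\Lambda$, $N$ and $\ph$ be as in Proposition~\ref{prop:structure}.

\subsection{Heights and good words}
The group $N$ is non-trivial because $V$ is infinite. It is not $\ZZ$ either. Otherwise $\ph\colon V\to\ZZ$ would be onto, with finite fibres and bounded increments along edges, and removing $\ph^{-1}([0,r])$ for large $r$ would leave at least two infinite components.

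It follows that there are a surjective homomorphism $\chi\colon N\to\ZZ$ and a central element $z\neq1$ with $\chi(z)=0$. Indeed, if $N$ is abelian, then it is free abelian of rank at least two. If not, take any surjection $\chi$, and take $z$ in the last non-trivial term of the lower central series. Since $N$ is torsion-free, $z$ has infinite order. We write $\chi(\gamma)$ for $\chi(\bar\gamma)$, and define the \emph{height} $h=\chi\circ\ph$, so that
\[
h(\gamma x)=h(x)+\chi(\gamma)\qquad(\gamma\in\Lambda,\ x\in V).
\]

Choose $\gamma_0\in\Lambda$ with $\chi(\gamma_0)=1$. For $x$ in a finite set of representatives of the $\Lambda$-orbits, take a path from $x$ to $\gamma_0x$ and concatenate its images under $\gamma_0^j$, $j\geq0$. Along the resulting path, the height is within a bounded amount of a linear function of time with positive slope. Using $\gamma_0^{-1}$ gives negative slope. Translating by $\Lambda$, we can therefore fix an integer $L\geq1$ with the following properties:
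\begin{enumerate}
\item $h$ changes by at most $L$ along each edge;
\item every vertex is within distance $L$ of every $\Lambda$-orbit;
\item every vertex is the start of an \emph{ascending ray}, by which we mean an infinite path $\beta$ such that
\begin{equation}\label{eqn:ray}
h(\beta_t)-h(\beta_s)\geq(t-s)/L-L\qquad(0\leq s\leq t),
\end{equation}
and also of a \emph{descending ray}, which satisfies \eqref{eqn:ray} with $-h$ in place of $h$.
\end{enumerate}
Note that a tail of an ascending ray is an ascending ray.

Call a word $w$ of length $m\geq1$ \emph{upward} if
\begin{equation}\label{eqn:upward}
h(w_0)-\sqrt m\leq h(w_i)\leq h(w_m)+\sqrt m\qquad(0\leq i\leq m),
\end{equation}
and there exist a descending ray from $w_0$ and an ascending ray from $w_m$ which are disjoint and meet $w$ only in $w_0$ and $w_m$ respectively. Define \emph{downward} words in the same way using $-h$; they are the reversals of upward words. In this section, $\GGG$ is the set of words that are upward or downward.

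The next two results are proved in \S\ref{pf:decpoly} and \S\ref{pf:axis}. The second is a specification property along the orbit of a single automorphism.

\begin{proposition}\label{prop:decpoly}
The collection $\GGG$ decomposes $\LLL$.
\end{proposition}

\begin{proposition}\label{prop:axis}
There is a constant $C$ with the following property. Whenever $g_m>0$, there exist a vertex $x$, an element $\gamma\in\Lambda$ with $\chi(\gamma)\neq0$, and a set $\WWW\subset\GGG_m$ of at least $g_m/(Cm^C)$ words starting at $x$, such that for every sequence $(w^i)_{i\in\ZZ}$ in $\WWW$ there is a bi-infinite self-avoiding walk that traverses the words $\gamma^iw^i$ in order, with gaps of length at most $C\sqrt m$.
\end{proposition}

\subsection{Closing two parallel strands}

\begin{theorem}\label{thm:poly}
If $G$ has one end and does not have superpolynomial growth, then $\pi=\mu$.
\end{theorem}
\begin{proof}
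Fix $m$ with $g_m>0$, and take $x,\gamma,\WWW$ from Proposition~\ref{prop:axis}. Call the bi-infinite walks given by that proposition \emph{strands}. The $i$th \emph{segment} of a strand is its part from $\gamma^ix$ to $\gamma^{i+1}x$. It lies in $\gamma^iS$, where $S=B(x,m+C\sqrt m)$.

We first move one strand off another. Let $\zeta\in\Lambda$ satisfy $\bar\zeta=z^k$. If $\gamma^iS$ meets $\zeta\gamma^jS$, then, as $z$ is central,
\[
z^k=\bar\gamma^{\,i-j}st^{-1}\quad\text{for some }s,t\in\ph(S).
\]
Applying $\chi$ shows that $|i-j|$ is bounded independently of $k$, so $z^k$ lies in a fixed finite set. Choose $k$ so that it does not. Then $\sigma$ and $\zeta\sigma'$ are disjoint for any two strands $\sigma,\sigma'$.

They also stay close together. The vertices $\zeta\gamma^ix$ and $\gamma^i\zeta x$ lie in the same fibre of $\ph$, so there is $R$ with $d(\gamma^ix,\zeta\gamma^ix)\leq R$ for all $i$. A geodesic between these two vertices contains a path from $\sigma$ to $\zeta\sigma'$ whose interior avoids both; call it the $i$th \emph{rung}. The $i$th rung and the $i$th segments of $\sigma$ and $\zeta\sigma'$ all lie at height $i\chi(\gamma)+O(1)$. Thus there is $i_0$, independent of the strands, such that the $i$th rung meets no segment and no rung whose index differs from $i$ by more than $i_0$.

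For large $j$, the rungs with indices $0$ and $j$, together with the parts of $\sigma$ and $\zeta\sigma'$ between them, form a polygon. It contains the segments of both with indices $i_0<i<j-i_0$. Its length is at least $2(j-2i_0-1)m$ and at most
\[
n_j=2(j+2i_0+1)(m+C\sqrt m)+2R.
\]
Root it at $\gamma^{i_0+1}x$ and orient it along $\sigma$. It then determines the words of $\WWW$ used in each of these segments, since they have length $m$ and start at known vertices. We have therefore found at least $|\WWW|^{2(j-2i_0-1)}$ polygons with a common root and with lengths in the given range. At least a fraction $1/n_j$ of them have the same length. Letting $j\to\infty$ gives
\[
\pi\geq|\WWW|^{1/(m+C\sqrt m)}\geq\big(g_m/(Cm^C)\big)^{1/(m+C\sqrt m)}.
\]
By Proposition~\ref{prop:decpoly} and Lemma~\ref{lem:entropy}, the right-hand side tends to $\mu$ along a sequence of values of $m$.
\end{proof}

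Theorems~\ref{thm:super} and~\ref{thm:poly} together give Theorem~\ref{thm:A}.

\section{Proof of Theorem~\ref{thm:C}}\label{sec:proofC}

Suppose for a contradiction that $\pi<\mu$. Choose $\nu,\nu_1$ with $\pi<\nu<\nu_1<\mu$, and choose $C_1$ so that
\begin{equation}\label{eqn:fewpolygons}
p_n\leq C_1\nu^n\quad\text{for all }n.
\end{equation}
By Condition~\eqref{cond:dec} and Lemma~\ref{lem:entropy}, there are arbitrarily large $m$ with
\begin{equation}\label{eqn:manygood}
g_m\geq\nu_1^m.
\end{equation}
Fix such an $m$ and write $T=T(m)$. We take $m$ large enough that Conditions~\eqref{cond:spread} and~\eqref{cond:spec} apply and $m+2T+1\leq2m$. The constants below do not depend on $m$.

\subsection{Estimates on weights of blocks}

\begin{lemma}\label{lem:folner}
There is $\kappa>0$, depending only on $G$, such that for every $r$ there is a finite non-empty set $F\subset V$ with $|F^{+r}|\leq2|F|$ and $|F\cap O|\geq\kappa|F|$ for every $\Gamma$-orbit $O$.
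\end{lemma}
\begin{proof}
Let $K$ be such that every vertex is within distance $K$ of every orbit, and put $\kappa=\frac12(D+1)^{-K}$. We may assume that $r\geq K$. Since $|F^{+r}\setminus F|\leq(D+1)^r|F^{+1}\setminus F|$, amenability provides $F$ with $|F^{+r}\setminus F|\leq\kappa|F|$. Each vertex of $F$ is within distance $K$ of $O\cap F^{+K}$. Thus $|O\cap F^{+K}|\geq2\kappa|F|$, and so $|O\cap F|\geq\kappa|F|$.
\end{proof}

Fix such a set $F$ with $r=2m$, and put $C_0=2/\kappa$. For $0\leq j\leq m$, let $N_j(v)$ be the number of $w\in\GGG_m$ with $w_j=v$. This is constant on orbits, and any $w\in\GGG_m$ with $w_j\in F$ starts in $F^{+m}$. Therefore $\kappa|F|N_j(v)\leq g_m|F^{+m}|$, that is,
\begin{equation}\label{eqn:transport}
N_j(v)\leq C_0g_m.
\end{equation}

Let $\BBB$ be the set of blocks $b=(\alpha,w,\beta)$ with $w\in\GGG_m$ and $|\alpha|=|\beta|=T$. Each has at most $2m$ vertices. Give $b$ the weight
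\[
W(b)=P(\alpha)P(\beta)/g_m.
\]
Reversing the core and exchanging the arms is an involution of $\BBB$ that preserves $W$. Let $\BBB_F$ be the finite set of blocks in $\BBB$ whose core starts in $F$.

\begin{lemma}\label{lem:weights}
The following estimates hold for all $x,v\in V$.
\begin{enumerate}[\rm(a)]
\item The total weight of $\BBB_F$ lies between $\kappa|F|/m$ and $|F|$.
\item The blocks in $\BBB$ that contain $v$ have total weight at most $2C_0m$.
\item The blocks in $\BBB$ that have $x$ as an end, and whose far part from $x$ contains $v$, have total weight at most $4C_0m^{-19}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Condition~\eqref{cond:spec}, the blocks with a given core have total weight between $1/(mg_m)$ and $1/g_m$. At most $g_m$ cores start at each vertex, with equality on some orbit. This proves (a).

For the upper bounds in (b) and (c), we sum over all pairs of arms, ignoring the disjointness conditions. By \eqref{eqn:transport}, the triples with $w_j=v$ have total weight $N_j(v)/g_m\leq C_0$. Since $P$ is symmetric and stochastic, those with $\beta_i=v$ have total weight
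\[
\frac1{g_m}\sum_uN_m(u)P^i(u,v)\leq C_0,
\]
and the same bound holds for $\alpha_i=v$. There are at most $2m$ positions for $v$, which proves (b).

For (c), reversal allows us to assume that $x$ is the initial end, at the cost of a factor of two. Then $v$ lies on $w$ or on $\beta$. The sum over $\alpha$ now contributes $P^T(w_0,x)\leq m^{-20}$ instead of $1$, and the rest of the calculation is as in (b).
\end{proof}

\subsection{A random network}
Put $\rho=m^{-8}$ and $\lambda=m^{10}$. Declare each vertex to be a \emph{hub} with probability $\rho$, and each $b\in\BBB_F$ to be \emph{open} with probability $\lambda W(b)$, making all of these choices independently. This is legitimate because $W(b)\leq P(\alpha)\leq m^{-20}$. A block is \emph{present} if it is open and both of its ends are hubs. We regard each present block as an edge joining its two ends, which are distinct vertices of $F^{+2m}$. Define the following random variables:
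\begin{itemize}
\item $X$ is the number of present blocks;
\item $Y$ is the number of hubs in $F^{+2m}$;
\item $Z_1$ is the number of unordered pairs of distinct present blocks that clash;
\item $Z_2$ is the number of cycles in the network whose blocks are pairwise compatible.
\end{itemize}
Compatible blocks share at most one end, so each cycle counted by $Z_2$ has at least three edges.

Delete one block from each pair counted by $Z_1$, and one from each cycle counted by $Z_2$. What remains is a forest on $Y$ vertices. Hence
\begin{equation}\label{eqn:forest}
X\leq Y+Z_1+Z_2.
\end{equation}
By Lemma~\ref{lem:weights}(a) and the choice of $F$,
\begin{equation}\label{eqn:XY}
\EE X\geq\lambda\rho^2\kappa|F|/m=\kappa m^{-7}|F|,\qquad\EE Y\leq2m^{-8}|F|.
\end{equation}

\subsection{Counting clashes and cycles}

\begin{lemma}\label{lem:clashes}
$\EE Z_1\leq20C_0m^{-10}|F|$.
\end{lemma}
\begin{proof}
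First consider clashing blocks $b,b'$ with no common end. They are both present with probability $\lambda^2\rho^4W(b)W(b')=m^{-12}W(b)W(b')$. Given $b$, the block $b'$ must contain one of the at most $2m$ vertices of $b$. By Lemma~\ref{lem:weights}(a) and (b), such pairs contribute at most
\[
m^{-12}\cdot|F|\cdot2m\cdot2C_0m=4C_0m^{-10}|F|.
\]

Now consider clashing blocks with a common end $x$. We can order them so that the far part of $b'$ from $x$ contains a vertex $v$ of $b$. They are both present with probability at most $\lambda^2\rho^2W(b)W(b')=m^4W(b)W(b')$. Given $b$, there are two choices for $x$ and at most $2m$ for $v$. By Lemma~\ref{lem:weights}(a) and (c), such pairs contribute at most
\[
m^4\cdot|F|\cdot4m\cdot4C_0m^{-19}=16C_0m^{-14}|F|.\qedhere
\]
\end{proof}

The next lemma is the only place where the assumption $\pi<\mu$ is used.

\begin{lemma}\label{lem:cycles}
If $m$ is sufficiently large, then $\EE Z_2\leq m^{-10}|F|$.
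\end{lemma}
\begin{proof}
Consider a cycle of $N$ pairwise compatible blocks from $\BBB_F$. Choose one of them as $b_1$, and reverse the others where necessary so that they form a chain $(b_1,\dots,b_N)$. Each chain arises in this way from at most $2^N$ cycles. Such a cycle is in the network with probability $\rho^N\prod_i\lambda W(b_i)$, since it involves $N$ distinct hubs and $N$ distinct blocks. For a fixed sequence of cores, the sum of $\prod_iW(b_i)$ over all choices of arms is at most $g_m^{-N}$. Therefore
\[
\EE Z_2\leq\sum_{N\geq3}(2\lambda\rho/g_m)^NM_N,
\]
where $M_N$ is the number of sequences $(w^1,\dots,w^N)$ that occur as the cores of a chain in $\BBB$ indexed by $\ZZ/N\ZZ$, with $w^1$ starting in $F$.

By Lemma~\ref{lem:chain}, each such sequence is traversed by a polygon rooted at the start of $w^1$, with gaps of lengths in $\{1,\dots,2T\}$. The polygon and the gap lengths determine the sequence. The length of the polygon lies between $Nm$ and $N(m+2T)$. Using \eqref{eqn:fewpolygons} and $\nu<D$, we get
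\[
M_N\leq|F|\,(2T)^N\,C_1\,(\nu^mD^{2T})^N.
\]
Together with \eqref{eqn:manygood} and $\lambda\rho=m^2$, this gives
\[
\EE Z_2\leq C_1|F|\sum_{N\geq3}\Big(4Tm^2D^{2T}(\nu/\nu_1)^m\Big)^N.
\]
Since $T=o(m)$ and $\nu<\nu_1$, the sum is exponentially small in $m$.
\end{proof}

\subsection{Completion of the proof}
Take expectations in \eqref{eqn:forest}, apply \eqref{eqn:XY} and Lemmas~\ref{lem:clashes} and~\ref{lem:cycles}, and divide by $|F|$. We obtain
\[
\kappa m^{-7}\leq2m^{-8}+(20C_0+1)m^{-10}.
\]
This is false for large $m$, so $\pi=\mu$. \qed

\section{Proofs of results from Sections~\ref{sec:super} and~\ref{sec:poly}, and of Theorem~\ref{thm:B}}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:structure}}\label{pf:structure}
We use the following part of \cite[Corollary 2.4]{TT}. For every $s\geq0$ there is $n_0$ with this property. Let $G'$ be a connected, locally finite, transitive graph whose balls satisfy $|B'(n)|\leq n^s|B'(1)|$ for some $n\geq n_0$, and let $\Gamma'\leq\Aut(G')$ be transitive. Then $\Gamma'$ has a normal subgroup $H'$ with finite orbits such that $\Gamma'/H'$ is finitely generated and virtually nilpotent, and acts on the set of $H'$-orbits with finite stabilisers.

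Let $O=\Gamma o$ be an orbit, and let $K$ be such that $O^{+K}=V$. Define $G'$ by joining distinct vertices of $O$ whose distance in $G$ is at most $2K+1$. This graph is connected and locally finite, and $\Gamma$ acts transitively on it. Let $\Gamma'$ be the image of $\Gamma$ in $\Aut(G')$. We have $|B'(n)|\leq|B(o,(2K+1)n)|$. As $G$ does not have superpolynomial growth, there is $s$ such that $|B'(n)|\leq n^s$ for infinitely many $n$, so the theorem applies.

Let $N$ be a torsion-free nilpotent subgroup of finite index in $\Gamma'/H'$, and let $\Lambda$ be its preimage in $\Gamma$. Then $\Lambda$ has finite index, so it is quasi-transitive. The kernel $H$ of $\Lambda\to N$ has finite orbits on $O$, and hence on $V$. For $x\in V$, the stabiliser $\Lambda_x$ has a subgroup of finite index that fixes $o$, and the image of $\Lambda_o$ in $N$ is finite. So the image of $\Lambda_x$ in $N$ is finite, and therefore trivial.

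Choose representatives $x_1,\dots,x_q$ of the $\Lambda$-orbits, and set $\ph(\gamma x_i)=\bar\gamma$. By the previous paragraph this is well defined, and it is clearly equivariant. Its fibres are the $\Lambda$-translates of the finite set $\bigcup_iHx_i$. Finally, $\ph(x)^{-1}\ph(y)$ takes only finitely many values as $x,y$ range over adjacent pairs. Since $N$ has polynomial growth, so does $G$. \qed

\subsection{Proof of Proposition~\ref{prop:decsuper}}\label{pf:decsuper}
Put
\[
Q(x,y)=\sum_{t\geq0}(t+1)P^t(x,y)=\sum_{s,t\geq0}\sum_{v}P^s(x,v)P^t(y,v).
\]
The second expression shows that independent random walks from $x$ and $y$ have intersecting ranges with probability at most $Q(x,y)$.

Let $n$ be large, and put $K=n^{1/20}$ and $\theta=1/(2K)$. If $|A|\leq n+1$, then \eqref{eqn:heat} gives, for every $x\in V$,
\begin{equation}\label{eqn:green}
\sum_{y\in A}Q(x,y)\leq1+\sum_{t\geq1}(t+1)\min\{1,C(n+1)t^{-50}\}=O(n^{1/25})\leq K.
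\end{equation}

For $y\in A$, let $\esc(y,A)$ be the probability that the walk from $y$ does not visit $A$ at a positive time. Call $y$ \emph{exposed in $A$} if $\esc(y,A)\geq\theta$. Such a vertex is also exposed in every subset of $A$ that contains it. The walk is transient, so decomposing according to the last visit to $A$ gives
\[
1=\sum_{y\in A}\sum_{t\geq0}P^t(x,y)\esc(y,A)\qquad(x\in A).
\]
Summing over $x\in A$, and using symmetry and \eqref{eqn:green}, we find that $|A|\leq K\sum_{y\in A}\esc(y,A)$. The vertices that are not exposed contribute at most $|A|/2$ to the right-hand side. Hence
\begin{equation}\label{eqn:exposed}
\text{at least $\theta|A|$ vertices are exposed in $A$.}
\end{equation}

\begin{lemma}\label{lem:peelsuper}
Let $n$ be large, and let $\omega$ be a word with $n^{3/4}\leq|\omega|\leq n$ whose first vertex is exposed in $\omega$. Then there is $m\geq\sqrt n$ such that $\omega_m$ is exposed in $\omega$ and $(\omega_0,\dots,\omega_m)\in\GGG$.
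\end{lemma}
\begin{proof}
By \eqref{eqn:exposed}, at least $\frac12n^{7/10}$ vertices are exposed in $\omega$. By \eqref{eqn:green}, at most $2K/\theta^2=8n^{3/20}$ vertices $y\in\omega$ have $Q(\omega_0,y)>\theta^2/2$. So there is $m\geq\sqrt n$ such that $\omega_m$ is exposed and $Q(\omega_0,\omega_m)\leq\theta^2/2$. The word $w=(\omega_0,\dots,\omega_m)$ then satisfies
\[
e(w)\geq\esc(\omega_0,\omega)\esc(\omega_m,\omega)-Q(\omega_0,\omega_m)\geq\frac{\theta^2}2=\frac{n^{-1/10}}8\geq\frac1m.\qedhere
\]
\end{proof}

Now take any word of length $n$, and cut it at an exposed vertex. Apply Lemma~\ref{lem:peelsuper} to the second part. The remainder again starts at an exposed vertex, so we can repeat until it is shorter than $n^{3/4}$. Do the same with the reversal of the first part. Since $\GGG$ is invariant under reversal, this writes the word as $uw^1\cdots w^jv$ with $|u|,|v|<n^{3/4}$, where each $w^i$ is good and has length at least $\sqrt n$. \qed

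\subsection{Proof of Proposition~\ref{prop:decpoly}}\label{pf:decpoly}
Fix $k\geq1$, and put $s=L(k+L^2+4)$. The \emph{span} of a word $\omega$ is $\max_\omega h-\min_\omega h$. Put $\tau(\omega)=L$ if the span exceeds $s$, and $\tau(\omega)=s$ otherwise. Call $y\in\omega$ a \emph{top} of $\omega$ if $h(y)\geq\max_\omega h-\tau(\omega)$ and some ascending ray from $y$ meets $\omega$ only in $y$. Define a \emph{bottom} in the same way using $-h$.

Passing to a subword can only increase $\tau$. So a top of $\omega$ is a top of every subword that contains it, and likewise for bottoms. Every word has a top: take an ascending ray from a vertex of maximal height, and let $y$ be its last vertex in $\omega$. Similarly, every word has a bottom.

\begin{lemma}\label{lem:peelpoly}
There is $n_0$ such that if $|\omega|\geq n_0$ and $\omega_0$ is a bottom of $\omega$, then there is $m\geq k$ for which $\omega_m$ is a top of $\omega$ and $(\omega_0,\dots,\omega_m)$ is upward.
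\end{lemma}
\begin{proof}
Let $\alpha$ be a descending ray from $\omega_0$ that meets $\omega$ only in $\omega_0$.

\emph{Case 1: the span exceeds $s$.} Let $\omega_m$ be any top, with ascending ray $\beta$. Then
\[
h(\omega_m)-h(\omega_0)>s-2L=L(k+L^2+2).
\]
Thus $m\geq k$ and $\sqrt m\geq L=\tau(\omega)$, which gives \eqref{eqn:upward}. By \eqref{eqn:ray}, we have $h\leq h(\omega_0)+L$ on $\alpha$ and $h\geq h(\omega_m)-L$ on $\beta$, so the rays are disjoint.

\emph{Case 2: the span is at most $s$.} Every vertex of $\omega$ now satisfies the height requirement for a top. An ascending ray from any vertex of $\omega$ lies above $\omega$ at all times after $t_0=L(s+L)$, and its last vertex in $\omega$ is a top. So every vertex of $\omega$ is within distance $t_0$ of a top, and there are at least $|\omega|/(D+1)^{t_0}$ tops.

If an ascending ray $\beta$ from $y\in\omega$ satisfies $\beta_t=\alpha_u$, then \eqref{eqn:ray} gives $t+u\leq t_1:=L(s+2L)$, and so $d(y,\omega_0)\leq t_1$. When $n_0$ is large, we can choose a top $\omega_m$ with $m\geq s^2$ and $d(\omega_m,\omega_0)>t_1$. Its ray is disjoint from $\alpha$. We have $m\geq k$, and \eqref{eqn:upward} holds because $\sqrt m\geq s$.
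\end{proof}

The same lemma holds with $-h$ in place of $h$. Given any word, cut it at a bottom. From the second part, remove upward and downward words alternately until fewer than $n_0$ steps remain. This is possible because each remainder starts at a top or a bottom of itself. Do the same with the reversal of the first part. We obtain a decomposition with $r_n=2n_0$. \qed

\subsection{Proof of Proposition~\ref{prop:axis}}\label{pf:axis}
After replacing $\chi$ by $-\chi$ if necessary, there is a vertex $x$ at which at least $g_m/2$ upward words of length $m$ start. For each of them, choose rays $\alpha,\beta$ as in the definition, and stop them at time
\[
t=\lceil L(\sqrt m+2L+4L^2)\rceil.
\]
The vertices $y=w_m$, $p=\beta_t$ and $q=\alpha_t$ lie in $B(x,m+t)$, whose size is polynomial in $m$. So for a suitable constant $C$, there is a set $\WWW$ of at least $g_m/(Cm^C)$ of these words that share the same $y,p,q$. Choose $\gamma\in\Lambda$ with $d(p,\gamma q)\leq L$, and fix a geodesic $\eta$ from $p$ to $\gamma q$.

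Put $h_-=h(x)-\sqrt m-L$ and $h_+=h(y)+\sqrt m+L$. For $w\in\WWW$, the inequalities \eqref{eqn:ray} and \eqref{eqn:upward} give
\begin{gather*}
h(w)\subset[h_-,h_+],\qquad h(\alpha)\subset[h(q)-L,h_+],\qquad h(\beta)\subset[h_-,h(p)+L],\\
h(p)\geq h_++4L^2,\qquad h(q)\leq h_--4L^2.
\end{gather*}
Heights on $\eta$ differ from one another by at most $L^2$. In particular, $\eta$ lies above $w\cup\alpha$, so $b(w)=(\alpha,w,\beta\eta)$ is a block with ends $q$ and $\gamma q$.

Write $H_i=h(\gamma^iq)$ and $\Delta=2L^2$. The bounds above show that
\begin{equation}\label{eqn:layers}
\begin{gathered}
H_0-\Delta\leq h\leq H_1+\Delta\ \text{ on }b(w),\\
h<H_1-\Delta\ \text{ on }w\cup\alpha,\qquad h>H_0+\Delta\ \text{ on }w\cup\beta\eta.
\end{gathered}
\end{equation}
Applying the second line to a vertex of $w$ gives $\chi(\gamma)=H_1-H_0>2\Delta$.

Given a sequence $(w^i)$ in $\WWW$, put $b_i=\gamma^ib(w^i)$. By \eqref{eqn:layers}, the blocks $b_i$ and $b_j$ are disjoint when $|i-j|\geq2$. The blocks $b_{i-1}$ and $b_i$ share the end $\gamma^iq$. The far part of $b_{i-1}$ from this end lies strictly below height $H_i-\Delta$, and so misses $b_i$. The far part of $b_i$ lies strictly above height $H_i+\Delta$, and so misses $b_{i-1}$. Thus $(b_i)$ is a chain. Lemma~\ref{lem:chain} provides the required walk, with gaps of length at most $2t+L=O(\sqrt m)$. \qed

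\subsection{Proof of Theorem~\ref{thm:B}}
We first check that a one-ended transitive graph is $2$-connected. If not, then removing any vertex leaves a finite component. Let $A$ be a smallest such component, obtained by removing $v$, and let $u\in A$. The set $V\setminus A$ is infinite and connected, so every finite component left by removing $u$ lies in $A\setminus\{u\}$. This contradicts the choice of $A$.

There are finitely many orbits of oriented edges. So Theorem~\ref{thm:A} gives an oriented edge $(o,o')$ such that the number $p_n'$ of polygons of length $n$ beginning with this edge satisfies $\ulim (p_n')^{1/n}=\mu$. By Menger's theorem, there are two disjoint self-avoiding walks from $\{x,y\}$ to $\{o,o'\}$. Let $s$ be their total length.

Given a polygon counted by $p_n'$, stop each of these two walks when it first meets the polygon. They stop at distinct vertices, which divide the polygon into two arcs. Each arc, together with the two stopped walks, forms a self-avoiding walk from $x$ to $y$. These two walks from $x$ to $y$ and the two stopping times determine the polygon. Hence
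\[
p_n'\leq(s+1)^2\sum_{n\leq k+k'\leq n+2s}c_k(x,y)\,c_{k'}(x,y).
\]
If $c_k(x,y)=O(\nu^k)$ for some $0<\nu<\mu$, then $p_n'=O(n\nu^n)$, a contradiction. So $\ulim c_n(x,y)^{1/n}\geq\mu$, and the reverse inequality follows from $c_n(x,y)\leq c_n$. \qed

\begin{thebibliography}{BLPS99}

\bibitem[BLPS99]{BLPS}
I.~Benjamini, R.~Lyons, Y.~Peres, and O.~Schramm, \emph{Group-invariant percolation on graphs}, Geom. Funct. Anal. \textbf{9} (1999), 29--66.

\bibitem[CT12]{CT12}
V.~Climenhaga and D.~J. Thompson, \emph{Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors}, Israel J. Math. \textbf{192} (2012), 785--817.

\bibitem[CT13]{CT}
V.~Climenhaga and D.~J. Thompson, \emph{Equilibrium states beyond specification and the Bowen property}, J. Lond. Math. Soc. (2) \textbf{87} (2013), 401--427.

\bibitem[Erd59]{Er}
P.~Erd\H{o}s, \emph{Graph theory and probability}, Canad. J. Math. \textbf{11} (1959), 34--38.

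\bibitem[Gri26]{Gr}
G.~R. Grimmett, \emph{On counting polygons in a crystal}, arXiv:2601.01128 (2026).

\bibitem[GL17]{GL17}
G.~R. Grimmett and Z.~Li, \emph{Self-avoiding walks and amenability}, Electron. J. Combin. \textbf{24} (2017), Paper 4.38.

\bibitem[GL18]{GL18}
G.~R. Grimmett and Z.~Li, \emph{Locality of connective constants}, Discrete Math. \textbf{341} (2018), 3483--3497.

\bibitem[Ham61]{Ha61}
J.~M. Hammersley, \emph{The number of polygons on a lattice}, Proc. Cambridge Philos. Soc. \textbf{57} (1961), 516--523.

\bibitem[HW62]{HW}
J.~M. Hammersley and D.~J.~A. Welsh, \emph{Further results on the rate of convergence to the connective constant of the hypercubical lattice}, Quart. J. Math. Oxford Ser. (2) \textbf{13} (1962), 108--110.

\bibitem[Hut19]{Hu}
T.~Hutchcroft, \emph{Self-avoiding walk on nonunimodular transitive graphs}, Ann. Probab. \textbf{47} (2019), 2801--2829.

\bibitem[Kes59]{Ke59}
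H.~Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. \textbf{7} (1959), 146--156.

\bibitem[Kes63]{Ke63}
H.~Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. \textbf{4} (1963), 960--969.

\bibitem[MS93]{MS}
N.~Madras and G.~Slade, \emph{The self-avoiding walk}, Birkh\"auser, Boston, 1993.

\bibitem[MW05]{MW}
N.~Madras and C.~C. Wu, \emph{Self-avoiding walks on hyperbolic graphs}, Combin. Probab. Comput. \textbf{14} (2005), 523--548.

\bibitem[Pan19]{Pa}
C.~Panagiotis, \emph{Self-avoiding walks and polygons on hyperbolic graphs}, arXiv:1908.00127 (2019).

\bibitem[SC95]{SC}
L.~Saloff-Coste, \emph{Isoperimetric inequalities and decay of iterated kernels for almost-transitive Markov chains}, Combin. Probab. Comput. \textbf{4} (1995), 419--442.

\bibitem[Sta13]{St}
M.~Stadlbauer, \emph{An extension of Kesten's criterion for amenability to topological Markov chains}, Adv. Math. \textbf{235} (2013), 450--468.

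\bibitem[TT21]{TT}
R.~Tessera and M.~C.~H. Tointon, \emph{A finitary structure theorem for vertex-transitive graphs of polynomial growth}, Combinatorica \textbf{41} (2021), 263--298; arXiv:1908.06044.

\bibitem[Woe00]{Wo}
W.~Woess, \emph{Random walks on infinite graphs and groups}, Cambridge Tracts in Mathematics, vol.~138, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
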